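\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{fact}{Fact}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\gmax}{g_{\max}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Perpetual scheduling of pairwise meetings:
asymptotically optimal schedules and a ratio below four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Perpetual schedules of matchings}
\institute{}
\maketitle

\begin{abstract}
A community is described by a graph whose edges are relationships.
The heat of a relationship $e$ rises by $g_e$ every day and drops to zero when
the two people meet. Nobody can attend two meetings on one day.
The {\sl Polyamorous Scheduling} problem asks for a perpetual sequence of
matchings which minimizes the largest heat ever reached.
It extends Bamboo Garden Trimming from stars to all graphs.
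The largest total rate $G^*$ at a vertex is a lower bound on the optimum,
and the best guarantee known so far is $4G^*$.

\vspace{0.1cm}
We give a polynomial-time algorithm with approximation ratio
$1+O(\sqrt{\rho}\,\log^2(2/\rho))$, where $\rho=\gmax/G^*$.
The asymptotic approximation ratio of the problem is therefore $1$,
and its density threshold tends to $1$ as the shortest period grows.
The latter statement extends to all graphs a property conjectured by Chan and
Chin for the Pinwheel problem.

\vspace{0.1cm}
For arbitrary rates we give a $15/4$-approximation algorithm.
This also raises the known lower bound on the density threshold from
$1/4$ to $4/15$.

\vspace{0.1cm}
\noindent
{\bf Key Words:} Polyamorous Scheduling, Bamboo Garden Trimming,
Pinwheel scheduling, Edge colouring, Discrepancy, Approximation algorithms
\end{abstract}

\section{Introduction}\label{sec:intro}

We study a perpetual scheduling problem in which every task needs two
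participants at once, and some tasks have to be repeated more often than others.
The tasks may be meetings between two people, transmissions over a radio link,
or transfers between two ports of a switch.
In each time slot a participant can take part in one task only.

The model we use is {\sl Polyamorous Scheduling}, introduced by
G\k{a}sieniec, Smith and Wild~\cite{GSW}.
The input is a graph $G=(V,E)$ with a rational \emph{growth rate} $g_e>0$
for each edge.
The graph is simple unless we say that it is a multigraph, and it never has loops.
A \emph{schedule} chooses a matching for each day $0,1,2,\ldots$, and the edges
of that matching are \emph{served} on that day.
We write $\gap(e)$ for the least $a$ such that $e$ is served at least once in
any $a$ consecutive days.
The \emph{heat} of the schedule is $\max_e g_e\cdot\gap(e)$, and $\OPT$ is the
infimum of the heat over all schedules.
If $G$ is a star, then this is the discrete Bamboo Garden Trimming (BGT)
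problem~\cite{BGT}.

Our algorithms are deterministic.
They output either a cyclic schedule of polynomial length, or at most three
residue classes of days for each edge.
In both cases the matching of any given day can be found in polynomial time.
All logarithms are binary.

Let $\Delta$ be the maximum degree and $\gmax$ the largest rate.
For $X\subseteq E$ let $g(X)=\sum_{e\in X}g_e$, and define
\[
G^*=\max_{v\in V}\ \sum_{e\ni v}g_e .
\]
In a schedule of heat $h$, an edge $e$ is served on at least $Tg_e/h-1$ of the
first $T$ days.
The edges at one vertex are served on different days, so letting $T$ grow
gives $\OPT\ge G^*$.

This bound is not always attained.
A path with two edges of rates $1-\varepsilon$ and $\varepsilon$ has $G^*=1$ and
$\OPT\ge 2-2\varepsilon$.
A complete graph of odd order $m\ge3$ with unit rates has $G^*=m-1$, but
$m$ matchings are needed to cover it, so $\OPT\ge G^*+\gmax$.
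Neither example has a large ratio $\OPT/G^*$ when $\gmax$ is small compared with
$G^*$. We prove that no example does.

\subsection*{The context and earlier work}

The decision version of BGT is the Pinwheel problem~\cite{Holte}, in which task
$i$ must be served once in any $p_i$ consecutive days.
Kawamura~\cite{Kawamura} proved that density $\sum_i1/p_i\le5/6$ guarantees a
schedule.
Kleinberg and Mishra~\cite{KM} proved that the problem is NP-hard and gave an
approximation scheme for its version with real periods.
Chan and Chin~\cite{CC92,CC93} conjectured that the density which guarantees a
schedule tends to $1$ as the shortest period grows.
G\k{a}sieniec, Jurdzi\'nski, Klasing, Levcopoulos, Lingas, Min and
Radzik~\cite{BGT} proved this by giving a BGT algorithm with ratio
$1+3\sqrt{\gmax/G^*}$ (see also~\cite{MRK}).
Their algorithm is the starting point of the present paper.

Much less is known for graphs.
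G\k{a}sieniec, Smith and Wild~\cite{GSW} gave an $O(\log\Delta)$-approximation
algorithm, showed that a ratio below $4/3$ is NP-hard to achieve, and asked
whether there is a density threshold.
Biktairov {\it et al.}~\cite{Bik} obtained the ratio $3+\sqrt5\approx5.24$ and
showed that a threshold exists; their results give the existence of
schedules of heat $4G^*$.
Agarwal~\cite{Agarwal} has recently achieved $4G^*$ with a deadline-driven
algorithm.
Nearly equal rates can be handled directly by edge colouring.
Apart from such special cases, to our knowledge no ratio below $4$ was known,
even when $\gmax/G^*$ is arbitrarily small.

Mendoza-Cadena {\it et al.}~\cite{MMNS} replace matchings by other set systems.
With suitably normalized rates, they show that the best guarantee is $2$ for
matroids and $\Theta(\log|E|)$ in general.
Matchings do not form a matroid, so the first bound does not apply here.
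Giles and Hajek~\cite{GH} study periodic traffic in a switch, that is, in a
bipartite multigraph, where each packet only has to be sent at some time within
its own period.
They show that full utilization is possible when the periods divide one another.

\subsection*{Structure of the paper and contributions}

Section~\ref{sec:simple} recalls how powers of two give the bound $4G^*$, and
shows that they cannot give a better one.
Section~\ref{sec:pinwheel} describes the decision problem and its density
threshold.

Section~\ref{sec:main} contains the main result, an algorithm with ratio
$1+O(\sqrt\rho\,\log^2(2/\rho))$, where $\rho=\gmax/G^*$.
Up to the logarithmic factor, this is the bound obtained in~\cite{BGT} for stars.
It implies that the density threshold of graphs tends to $1$.
We take from~\cite{BGT} its central idea: divide the frequencies into dyadic
layers, round them to a grid whose size is about the square root of the period,
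and move the work down through the layers at a summable cost.
The step of~\cite{BGT} which merges equal frequencies does not work for edges.
We replace it with Lemma~\ref{lem:spread}, which is the main new ingredient.

Section~\ref{sec:general} gives a $15/4$-approximation algorithm for arbitrary
rates.
It also refines the grid of periods, and it interleaves two schedules in a fixed
pattern, as the general algorithm of~\cite{BGT} does.
The use of periods $2^j$ together with $3\cdot2^j$ goes back to Chan and
Chin~\cite{CC93}.
What is new is the way an edge chooses between the two, and the analysis of
this choice.

Section~\ref{sec:multi} shows that the asymptotic ratio is $1$ for multigraphs as
well.
We do not determine the best ratio for arbitrary rates; the remaining gaps
are listed in Section~\ref{sec:open}.

\section{Limits of the powers-of-two strategy}\label{sec:simple}

The following argument is standard; we include it for later use.
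It applies to multigraphs.
Assume $G^*\le1$, and let $m_e$ be the largest power of two not exceeding $4/g_e$,
so that $1/m_e<g_e/2$.
Take the edges in non-increasing order of rates, and give each edge $e$ one
residue class of days modulo $m_e$.
The classes already used at the two ends of $e$ are unions of classes modulo
$m_e$, and they have total density less than $1/2+1/2$.
Hence a free class exists, and the heat is at most $4$.

One factor of $2$ is lost in the rounding and another in the greedy choice.
A cleverer choice of the classes does not help.

\begin{fact}\label{fact:four}
For every $c<4$ there is an instance with $G^*\le1$ on which every schedule that
serves each edge on one residue class modulo a power of two has heat greater
than $c$.
\end{fact}

\begin{proof}
Fix $\gamma$ with $c/4<\gamma<1$ and $\gamma>0$, and an integer $k$ with
$\gamma(1+3\cdot2^{1-k})\le1$.
Let $m=2^{k-1}+1$.
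Take a path $u_1,\ldots,u_m$ and a vertex $w$ adjacent to all $u_i$, and give
these edges the rate $\gamma2^{1-k}$.
Attach to each $u_i$ a pendant edge of rate $\gamma$. Then $G^*\le1$.

Suppose that the heat is at most $c$.
Each pendant edge has modulus less than $4$, and modulus $1$ would block the other
edges at $u_i$, so its modulus is $2$.
The path edges are served, so all pendant edges use days of the same parity.
The $m$ edges at $w$ must then use disjoint sets of days of the other parity.
Each has modulus at most $2^k$, but $m2^{-k}>1/2$, a contradiction.
\qed
\end{proof}

\section{Polyamorous Scheduling and Pinwheel}\label{sec:pinwheel}

In the decision version of the problem each edge has an integer \emph{period}
$p_e\ge2$.
The instance is \emph{feasible} if some schedule has $\gap(e)\le p_e$ for all $e$.
Its \emph{local density} is $\max_v\sum_{e\ni v}1/p_e$.
A feasible instance has local density at most $1$.

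Let $d(f)$ be the supremum of the numbers $\delta$ such that every instance with
all periods at least $f$ and local density at most $\delta$ is feasible.
The results quoted above give $1/4\le d(2)\le5/6$, where the upper bound comes
from the stars with periods $2,3$ and a large third period.
The poly density of~\cite{GSW}, defined through fractional covers by matchings,
is never smaller than the local density.
Lower bounds on $d(f)$ therefore hold for it too.

The conjecture of Chan and Chin says that $d(f)\to1$ when only stars are allowed.
To our knowledge, no lower bound above $1/4$ was known for the limit of $d(f)$
over all graphs.
We pass from heat to periods by the following observation.

\vspace*{1ex}\noindent
{\em Observation 1.}
If for some $c>0$ the rates $g_e=c/p_e$ admit a schedule of heat at most $c$,
then this schedule has $\gap(e)\le p_e$ for every $e$.

\section{Balanced rates by layered rounding}\label{sec:main}

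The algorithm of~\cite{BGT} merges tasks of equal period, so that they take turns
in one sequence of days.
Two edges which take turns at one vertex generally have other partners at their
other ends, so this operation has no counterpart in a graph.
We will instead fix the approximate times of the services of each edge, so that
they are nearly periodic and load every vertex evenly.
The exact days will come from edge colouring.

Call a set of edges a \emph{group} if it is the set of all edges at a vertex, or
the set of all edges joining two given vertices.
Each edge lies in at most three groups, and each group $X$ has $|X|\le\Delta$ and
$g(X)\le G^*$.
Groups of the second kind matter only in Section~\ref{sec:multi}.
We use two classical theorems.

\begin{fact}[Beck and Fiala~\cite{BF}]\label{fact:BF}
Let $A$ be a matrix of non-negative integers whose column sums are at most $t$.
A vector $\chi$ with entries $\pm1$ and $\|A\chi\|_\infty\le2t$ can be computed in
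polynomial time.
\end{fact}

\begin{fact}[Vizing~\cite{Vizing}, K\H{o}nig; see also~\cite{MG}]\label{fact:Viz}
The edges of a simple graph or of a bipartite multigraph with maximum degree $D$
can be partitioned in polynomial time into at most $D+1$ matchings.
\end{fact}

\subsection{Spreading the services of one layer}

A \emph{token} of an edge stands for one of its services.
We place tokens into the cells of a cycle $\ZZ_L$.
A cell may hold many tokens, even of the same edge.

Balancing the cells by moving each token independently could double a gap.
In the next lemma a shift by $2^s$ cells is therefore always applied to a whole
block of about $2^s$ consecutive tokens of an edge.
This has two effects.
The possible jump between two blocks can be paid for with one extra cell per gap.
And the discrepancy caused by the blocks is only about $2^s$, which is then spread
over $2^s$ cells.
The combination of Fact~\ref{fact:BF} with dyadic intervals is a standard device,
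see~\cite{Beck}.

\begin{lemma}\label{lem:spread}
Let $L=2^M$ with $M\ge1$, let $F\subseteq E$, and let $n_e\ge1$ be an integer for
each $e\in F$.
One can place $n_e$ tokens of each $e\in F$ into the cells of $\ZZ_L$ so that:
\begin{enumerate}
\item[(a)] when the cycle is repeated, any $\lceil L/n_e\rceil+M$ consecutive
cells contain a token of $e$;
\item[(b)] for each group $X$, each cell contains at most
$\frac1L\sum_{e\in X\cap F}n_e+12M^3$ tokens of edges of $X$.
\end{enumerate}
The running time is polynomial in $L$, $\sum_e n_e$ and the size of $G$.
\end{lemma}

\begin{proof}
Number the tokens of $e$ by $0,\ldots,n_e-1$.
For each $s\in\{0,\ldots,M-1\}$, partition them into intervals of consecutive
numbers, called \emph{$s$-blocks}.
If $n_e<2^s$, there is a single block.
Otherwise each block has at least $2^s$ and fewer than $2^{s+1}$ tokens.
Let $r_s(e,i)$ be the number of tokens which precede token $i$ in its $s$-block.

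Every $s$-block will receive one bit, and $b_s(e,i)$ denotes the bit of the
$s$-block of token $i$.
We put this token into the cell $z(e,i)\bmod L$, where
\begin{equation}\label{eq:pos}
z(e,i)=\left\lfloor\frac{iL}{n_e}\right\rfloor
       +\sum_{s=0}^{M-1}\bigl(r_s(e,i)+2^s\,b_s(e,i)\bigr).
\end{equation}

\smallskip\noindent
\emph{Property (a) holds for every choice of the bits.}
Fix $e$ and $s$, and consider the change of $r_s+2^sb_s$ from token $i$ to token
$i+1\bmod n_e$.
\begin{itemize}
\item If we move forward inside a block, the change is $1$.
\item If there is only one block and we return to its first token, the change is
$-(n_e-1)\le0$.
\item If we enter a different block, then the block we leave has at least $2^s$
tokens, so the change is at most $-(2^s-1)+2^s=1$.
\end{itemize}
Extend $z$ to all integers $i$ by $z(e,i+n_e)=z(e,i)+L$.
The first term of~\eqref{eq:pos} grows by at most $\lceil L/n_e\rceil$ in each
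step, so
\[
z(e,i+1)-z(e,i)\le a:=\lceil L/n_e\rceil+M\qquad\text{for all } i\in\ZZ .
\]
The sequence need not be monotone, but it tends to $\pm\infty$ as $i\to\pm\infty$.
Given an integer $t$, take the largest $i$ with $z(e,i)<t$.
Then $t\le z(e,i+1)\le t+a-1$, which proves~(a).

\smallskip\noindent
\emph{Choosing the bits.}
For $0\le s\le M$, let $z_s$ be the position~\eqref{eq:pos} modulo $L$, with the
terms $2^jb_j$ for $j<s$ left out.
Thus $z_M$ does not depend on the bits, $z_s=z_{s+1}+2^sb_s$, and $z_0$ is the
final cell.
Let $N_s(X,t)$ be the number of tokens of edges of $X$ whose position $z_s$ lies in
the cyclic interval $(t-2^s,t]$.
In particular, $N_M(X,t)=\sum_{e\in X\cap F}n_e$.

We fix the bits for $s=M-1,\ldots,0$ in turn.
At stage $s$ the positions $z_{s+1}$ are known.
Form a matrix with one column for each $s$-block, and one row for each pair
$(X,J)$, where $X$ is a group and $J=[j2^h,(j+1)2^h)\subseteq\ZZ_L$ is a dyadic
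interval with $0\le h\le s$.
If the edge of the block is in $X$, the entry is the number of tokens of the block
with $z_{s+1}\in J$. Otherwise it is $0$.
A block has fewer than $2^{s+1}$ tokens, and each token is counted in at most
$3(s+1)$ rows.
So Fact~\ref{fact:BF} gives signs $\chi$ for the blocks such that every row sum has
absolute value at most $12(s+1)2^s$.
Set $b_s=(1+\chi)/2$.

Give each token the sign of its block.
For a cyclic interval $I$, let $\chi(X,I)$ be the sum of the signs of the tokens of
$X$ with $z_{s+1}\in I$.
An interval of length $2^s$ is a disjoint union of at most $s+1$ of the intervals
$J$.
Indeed, if it is not itself dyadic, then a multiple of $2^s$ cuts it into parts of
lengths $x$ and $2^s-x$, and the binary expansions of these two numbers have at
most $s+1$ ones in total.
Hence
\begin{equation}\label{eq:disc}
|\chi(X,I)|\le12(s+1)^22^s\qquad\text{whenever } |I|=2^s .
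\end{equation}

Let $I_0=(t-2^s,t]$ and $I_1=(t-2^{s+1},t-2^s]$.
These are disjoint, as $2^{s+1}\le L$.
A token has $z_s\in I_0$ exactly when either $z_{s+1}\in I_0$ and $b_s=0$, or
$z_{s+1}\in I_1$ and $b_s=1$. Therefore
\[
N_s(X,t)=\tfrac12N_{s+1}(X,t)-\tfrac12\chi(X,I_0)+\tfrac12\chi(X,I_1),
\]
and~\eqref{eq:disc} gives
\[
\frac{N_s(X,t)}{2^s}\le\frac{N_{s+1}(X,t)}{2^{s+1}}+12(s+1)^2 .
\]
Summing over $s$ we get $N_0(X,t)\le N_M(X,t)/L+12M^3$, which is~(b).
The computation consists of $M$ applications of Fact~\ref{fact:BF}.
\qed
\end{proof}

Different layers will use cells of different lengths.
To bring them to a common length we halve intervals repeatedly, in the manner used
for nested periods in~\cite{GH}.

\vspace*{1ex}\noindent
{\em Observation 2.}
Any set of tokens can be split in polynomial time into two parts so that, for
every group with $A$ tokens in the set, each part contains at most $A/2+3$ of them.
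This is Fact~\ref{fact:BF} with $t=3$, applied to the incidence matrix of groups
and tokens.

\subsection{A $(1+O(\sqrt\rho\,\log^2(2/\rho)))$-approximation algorithm}

The algorithm first works on an auxiliary time axis, whose units we call
\emph{ticks}.
An interval of $\ell$ ticks is \emph{aligned} if it starts at a multiple of $\ell$.
Only the last step turns ticks into days.

\vspace*{2ex}\noindent
{\bf The Main Algorithm}\\[4pt]
{\bf Input}: An instance with $G^*\le1$, and a number $\rho$ with
$\gmax\le\rho\le2^{-16}$.\\[2pt]
{\bf Output}: A cyclic schedule.

\begin{enumerate}
\item
Raise the very small rates by setting $g'_e=\max\{g_e,\rho/\Delta\}$.
Define \emph{layer} $k$ as $E_k=\{e: 2^{-k-1}<g'_e\le2^{-k}\}$.
Let $k_0=\lfloor\log(1/\rho)\rfloor\ge16$, and let $K$ be the index of the last
non-empty layer.
Every edge is in a layer $k\in[k_0,K]$.

\vspace{.5ex}
Let $w_k$ be the smallest power of two which is at least $k2^{k/2}$, and let
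$Q=w_{k_0}$.
A \emph{cell of layer $k$} is an aligned interval of $w_k$ ticks, and a
\emph{frame} is an aligned interval of $Q$ ticks.

\vspace{.5ex}
\item
Round each rate in layer $k$ up to a multiple of $1/(2^kw_k)$.
That is, for $e\in E_k$ let $n_e=\lceil g'_e2^kw_k\rceil$.

\vspace{.5ex}
\item
For each $k$, apply Lemma~\ref{lem:spread} with $F=E_k$ and $M=k$ to a cycle of
$2^k$ cells of layer $k$.
Repeat this cycle until it fills $T=2^Kw_K$ ticks.
This is possible because $2^kw_k$ divides $T$.
Each token is now \emph{held} by a cell of its layer.

\vspace{.5ex}
\item
For $\ell=w_K,w_K/2,\ldots,2Q$, and for each aligned interval of $\ell$ ticks,
split the tokens held by this interval using Observation~2, and pass the two parts
to its two halves.
Tokens of all layers held by the interval are split together.

\vspace{.5ex}
After this step every token is held by a frame inside its original cell.

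\vspace{.5ex}
\item
For each frame, partition the set of edges having a token in it into matchings,
using Fact~\ref{fact:Viz}.
Let $Q'$ be the largest number of matchings used for a frame.
Replace each frame by $Q'$ days on which its matchings are served, adding idle days
if necessary.
Return the resulting cycle of $TQ'/Q$ days.
\end{enumerate}

For the analysis put $\eta_k=k^22^{-k/2}$ and $\eta=\eta_{k_0}$.
We have $\eta_{16}=1$, and $\eta_{k+1}\le\frac45\eta_k$ for $k\ge16$. Hence
\begin{equation}\label{eq:eta}
\eta\le1,\qquad\sum_{k\ge k_0}\eta_k\le5\eta,\qquad
\rho\le\frac{\eta}{k_0^2},\qquad\frac1Q\le\frac{\eta}{k_0^3}.
\end{equation}
Since $2^{-k_0}<2\rho$, we also have $\eta\le\sqrt{2\rho}\,\log^2(1/\rho)$.

\begin{lemma}\label{lem:load}
After step 4, each frame holds at most $Q\,(g(X)+61\eta)-1$ tokens of each
group $X$.
\end{lemma}

\begin{proof}
For $e\in E_k$ we have $2^{-k}<2g'_e$, so
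\[
\frac{n_e}{2^kw_k}\le g'_e+\frac1{2^kw_k}\le g'_e\Bigl(1+\frac2Q\Bigr).
\]
Let $c_k$ be the largest number of tokens of $X\cap E_k$ placed in one cell in
step~3.
By Lemma~\ref{lem:spread}(b) and $w_k\ge k2^{k/2}$,
\[
\frac{c_k}{w_k}\le\Bigl(1+\frac2Q\Bigr)g'(X\cap E_k)+12\eta_k .
\]
Let $A_\ell$ be the largest number of tokens of $X$ ever held by an aligned
interval of $\ell$ ticks, with $A_{2w_K}=0$.
Observation~2 gives
\[
A_\ell\le\frac{A_{2\ell}}2+3+\sum_{k:\,w_k=\ell}c_k .
\]
Divide by $\ell$ and sum over $\ell=Q,2Q,\ldots,w_K$.
The terms $A_\ell/\ell$ telescope.
Using $g'(X)\le g(X)+\rho\le2$ and~\eqref{eq:eta}, we obtain
\begin{align*}
\frac{A_Q+1}{Q}
 &\le\sum_k\frac{c_k}{w_k}+\frac7Q
 \le\Bigl(1+\frac2Q\Bigr)\bigl(g(X)+\rho\bigr)+60\eta+\frac7Q\\
 &\le g(X)+\rho+\frac{11}{Q}+60\eta\le g(X)+61\eta .
\end{align*}
\qed
\end{proof}

\begin{lemma}\label{lem:heat}
The returned schedule has heat at most $(Q'/Q)(1+\frac94\eta)$.
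\end{lemma}

\begin{proof}
Let $e\in E_k$.
By Lemma~\ref{lem:spread}(a), any $a$ consecutive cells of layer $k$ contain a
token of $e$, where
\[
a=\lceil2^k/n_e\rceil+k\le\frac1{g'_ew_k}+k+1 .
\]
Each of these cells becomes an interval of $w_kQ'/Q$ days, and $e$ is served in
this interval if the cell contains a token of $e$.
Any $(a+1)w_kQ'/Q$ consecutive days cover $a$ consecutive cells completely. Thus
\[
g_e\cdot\gap(e)\le g'_e(a+1)w_k\frac{Q'}{Q}
 \le\frac{Q'}{Q}\bigl(1+(k+2)w_k2^{-k}\bigr).
\]
Finally, $w_k<2k2^{k/2}$ and $k\ge16$ give
$(k+2)w_k2^{-k}\le2(1+2/k)\eta_k\le\frac94\eta$.
\qed
\end{proof}

\begin{theorem}\label{th:main}
Let $G$ be a simple graph or a bipartite multigraph with $G^*\le1$ and
$\gmax\le\rho\le1$.
A schedule of heat at most
\[
1+300\sqrt\rho\,\log^2(2/\rho)
\]
can be computed in time polynomial in the input size and $1/\rho$.
In particular, Polyamorous Scheduling has a polynomial-time algorithm with this
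approximation ratio for $\rho=\gmax/G^*$.
\end{theorem}

\begin{proof}
If $\rho>2^{-16}$, then $\sqrt\rho\,\log^2(2/\rho)\ge1$, and the schedule of
Section~\ref{sec:simple} suffices.
(A free class there can be found as in Fact~\ref{fact:free} below.)

Otherwise run the Main Algorithm.
By Lemma~\ref{lem:load}, the edges of each frame form a subgraph of maximum degree
at most $Q(1+61\eta)-1$, so $Q'\le Q(1+61\eta)$.
By Lemma~\ref{lem:heat} and $\eta\le1$, the heat is at most
\[
(1+61\eta)(1+\tfrac94\eta)\le1+201\eta\le1+300\sqrt\rho\,\log^2(2/\rho).
\]

Step~1 ensures that $2^K\le\Delta/\rho$.
So $T\le2K2^{3K/2}$ and the number of tokens are polynomial in the input size and
$1/\rho$, and so is the time taken by each step.

For the last claim, scale the rates so that $G^*=1$ and take $\rho=\gmax$.
Then $1/\rho\le\Delta$ and $\OPT\ge1$.
\qed
\end{proof}

\begin{corollary}\label{cor:density}
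For every $f\ge2$ we have $d(f)\ge1-425\log^2f/\sqrt f$.
Hence $\lim_{f\to\infty}d(f)=1$.
The same bound holds for bipartite multigraphs.
\end{corollary}

\begin{proof}
Let $\varepsilon=425\log^2f/\sqrt f$. We may assume $\varepsilon<1$.
Take an instance with periods at least $f$ and local density at most
$1-\varepsilon$, and set $g_e=(1+\varepsilon)/p_e$.
Then $G^*\le1$ and $\gmax\le2/f$.
Theorem~\ref{th:main} with $\rho=2/f$ gives heat at most $1+\varepsilon$, and
Observation~1 applies.
\qed
\end{proof}

\section{Improved approximation for arbitrary rates}\label{sec:general}

We now make no assumption on $\gmax$.
The even days will be shared out using periods $2^j$, and the odd days using periods
$6\cdot2^j$.
Every edge prefers the side on which its period is rounded by a factor less than
$3/2$, but its neighbours may force it to the other side.
The point of the analysis is that this can happen only after both ends of the edge
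have already made a fixed saving.
The rest of this section proves the following theorem.

\begin{theorem}\label{th:general}
For every multigraph, a schedule of heat at most $\frac{15}4G^*$ can be computed in
polynomial time.
In particular, Polyamorous Scheduling has a $15/4$-approximation algorithm.
\end{theorem}

\paragraph{The two periods of an edge.}
Scale the rates so that $G^*=1$.
We have to achieve $\gap(e)\le q_e$, where $q_e=15/(4g_e)\ge15/4$.
Call $e$ \emph{huge} if $q_e<4$, that is, if $g_e>15/16$.

For an edge which is not huge, its \emph{even period} $a_e$ is the largest power of
two not exceeding $q_e$.
If $q_e\ge6$, its \emph{odd period} $b_e$ is the largest number $6\cdot2^j$,
$j\ge0$, not exceeding $q_e$.
The edge \emph{prefers} the even side if $4\cdot2^j\le q_e<6\cdot2^j$ for some
$j\ge0$.
Otherwise $6\cdot2^j\le q_e<8\cdot2^j$ for some $j\ge0$, and it prefers the odd side.
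The period on the preferred side exceeds $2q_e/3$.
The other period, when defined, exceeds $q_e/2$. So
\begin{equation}\label{eq:shares}
\frac1{\text{preferred period}}<\frac25\,g_e,\qquad
\frac1{\text{other period}}<\frac8{15}\,g_e .
\end{equation}

\paragraph{The algorithm.}
We process the edges in non-increasing order of rates and give each one a periodic
set of days.
At any moment, let $x_v$ be the density of the even days given to edges at $v$, and
$y_v$ the density of the odd days given to them.
Densities are relative to all days, so each side has density $1/2$.
We call $x_v$ and $y_v$ the \emph{loads} of $v$ on the two sides.
An edge $e=uv$ is treated as follows.

\begin{enumerate}
\item
If $e$ is huge, give it the days congruent to $0$, $2$ or $5$ modulo $8$.
\item
Otherwise, if the loads of $u$ and $v$ on the side preferred by $e$ sum to less than
$1/2$, choose that side.
If not, choose the other side and call $e$ \emph{displaced}.
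\item
Give $e$ an even residue class modulo $a_e$, or an odd residue class modulo $b_e$,
according to the chosen side.
The class must be \emph{free}, that is, disjoint from all sets given earlier to edges
at $u$ or $v$.
\end{enumerate}

An edge with $q_e<6$ has $g_e>5/8$, so it is the first edge processed at both of its
ends.
Consequently a huge edge causes no conflict, and every displaced edge has both periods
defined.
A huge edge has gap $3\le q_e$ and density $3/8<\frac25g_e$.
By~\eqref{eq:shares}, every edge which is not displaced therefore receives density at
most $\frac25g_e$, and every displaced edge at most $\frac8{15}g_e$.
All gaps are at most $q_e$, so it remains to show that step~3 is always possible.

\begin{fact}\label{fact:free}
If the loads of $u$ and $v$ on the chosen side sum to less than $1/2$, then a free class
exists, and it can be found in polynomial time.
\end{fact}

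\begin{proof}
Let $m$ be the period of $e$ on this side.
Earlier periods on the same side divide $m$, by the order of processing.
If a huge edge is adjacent to $e$, then $g_e<1/16$ and $q_e>60$, so $8$ divides $m$.
Thus each earlier set at $u$ or $v$ meets this side in a union of classes modulo $m$.

Call a residue class $C$ \emph{open} if the densities of its intersections with these
earlier sets sum to less than the density of $C$.
The whole side, a class modulo $2$, is open.
If an open class is split into two or three subclasses, one of them is open.
After $O(\log m)$ such splits we reach an open class modulo $m$.
It is contained in none of the earlier sets, so it is disjoint from all of them.
\qed
\end{proof}

\begin{fact}\label{fact:inv}
Let $R_v$ be the total rate of the processed edges at $v$.
The algorithm never gets stuck, and after each edge every vertex $v$ satisfies:
\begin{enumerate}
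\item[(i)] $x_v+y_v\le\frac25R_v$ if $v$ has no displaced edge, and
$x_v+y_v\le\frac8{15}R_v-\frac1{30}$ otherwise;
\item[(ii)] if $v$ has a displaced edge on one side, then its load on the opposite side
is at least $1/10$;
\item[(iii)] $x_v\le2/5$ and $y_v\le2/5$.
\end{enumerate}
\end{fact}

\begin{proof}
Since $R_v\le1$ and $\frac8{15}-\frac1{30}=\frac12$, property~(i) implies
$x_v+y_v\le1/2$, with strict inequality if $R_v<1$.

Next, (i) and (ii) imply (iii).
If $v$ has no displaced edge on a given side, its load there is at most
$\frac25R_v\le\frac25$.
If it has one, its load there is at most $\frac12-\frac1{10}=\frac25$.

We prove (i) and (ii) by induction. They hold initially.
Let $e=uv$ be the next edge.
If $e$ is not displaced, then it is huge or Fact~\ref{fact:free} applies, so it can be
placed.
It adds at most $\frac25g_e$ to the total load of each end, which preserves~(i).
Loads never decrease, so (ii) is preserved too.

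Suppose that $e$ is displaced, say from the even side; the other case is symmetric.
Then $x_u+x_v\ge1/2$.
By~(iii), both $x_u$ and $x_v$ are at least $1/10$, which gives~(ii).
As $e$ is still unprocessed, $R_u<1$ and $R_v<1$, so the four loads of $u$ and $v$ sum
to less than $1$.
Hence $y_u+y_v<1/2$, and $e$ can be placed by Fact~\ref{fact:free}.

If $v$ had no displaced edge before $e$, then $\frac1{10}\le x_v+y_v\le\frac25R_v$.
So $R_v\ge1/4$ and
\[
x_v+y_v\le\frac25R_v=\frac8{15}R_v-\frac2{15}R_v\le\frac8{15}R_v-\frac1{30}.
\]
The second bound of~(i) thus holds at $v$ just before $e$ is placed, whether or not $v$
had a displaced edge.
Placing $e$ adds at most $\frac8{15}g_e$ to the left-hand side and exactly
$\frac8{15}g_e$ to the right-hand side.
The same applies to $u$.
\qed
\end{proof}

All periods have polynomially many bits, so the algorithm runs in polynomial time.
This proves Theorem~\ref{th:general}.
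Observation~1 with $g_e=1/p_e$ and $c=1$ gives the following consequence.

\begin{corollary}
Every instance of local density at most $4/15$ is feasible, also in multigraphs.
\end{corollary}

\section{Balanced rates in multigraphs}\label{sec:multi}

Theorem~\ref{th:main} fails for general multigraphs.
A triangle with $\mu$ parallel edges of unit rate on each side has $G^*=2\mu$ and
$\OPT=3\mu$.
We need a stronger lower bound.
Let $E[S]$ be the set of edges inside $S\subseteq V$, and let $\Gamma$ be the maximum of
$G^*$ and all numbers
\[
\frac{2\,g(E[S])}{|S|-1},\qquad |S|\ge3\text{ odd}.
\]
A matching has at most $(|S|-1)/2$ edges inside such a set $S$.
The counting argument of Section~\ref{sec:intro} therefore gives $\OPT\ge\Gamma$.

\begin{fact}\label{fact:multi}
Let $H$ be a multigraph with maximum degree $D$ and chromatic index $\chi'$.
Let $\omega$ be the maximum of $2|E_H[S]|/(|S|-1)$ over odd sets $S$ with $|S|\ge3$.
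Then $\chi'\le\max\{D+\sqrt{D/2}+1,\lceil\omega\rceil\}$
(Chen, Yu and Zang~\cite{CYZ}).
An edge colouring with $\chi'+O(\sqrt{\chi'})$ colours can be computed in polynomial
time (Sanders and Steurer~\cite{SS}).
\end{fact}

\begin{theorem}\label{th:multi}
For every multigraph, a schedule of heat at most
$\bigl(1+O(\rho^{1/4}\log(2/\rho))\bigr)\,\Gamma$, where $\rho=\gmax/G^*$, can be
computed in polynomial time.
\end{theorem}

\begin{proof}
Scale the rates so that $G^*=1$; then $\Gamma\ge1$.
If $\rho>2^{-16}$, use Theorem~\ref{th:general}.
Otherwise run the Main Algorithm with Fact~\ref{fact:multi} in step~5.
Lemmas~\ref{lem:load} and~\ref{lem:heat} do not depend on the colouring method, so it
suffices to bound $Q'$.

Put $\theta=61\eta\le61$, and let $H$ be the multigraph of one frame.
By Lemma~\ref{lem:load}, its maximum degree is at most $Q(1+\theta)$.
Let $S$ be a set of odd size $s\ge3$.
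Applying Lemma~\ref{lem:load} to the $s(s-1)/2$ pairs in $S$, and separately to the $s$
vertices of $S$, gives
\[
\frac{2|E_H[S]|}{s-1}\le Q(\Gamma+s\theta)
\qquad\text{and}\qquad
\frac{2|E_H[S]|}{s-1}\le Q(1+\theta)\frac{s}{s-1}.
\]
Use the first bound if $s\le\theta^{-1/2}$ and the second one otherwise.
In both cases we get at most $Q(\Gamma+O(\sqrt\theta))$.

Since $\Gamma\le3/2$ and $1/Q\le\theta$, the additional terms of order $\sqrt Q$ in
Fact~\ref{fact:multi} are $O(Q\sqrt\theta)$.
Hence $Q'\le Q(\Gamma+O(\sqrt\eta))$.
The claim follows from Lemma~\ref{lem:heat} and
$\sqrt\eta=O(\rho^{1/4}\log(2/\rho))$.
\qed
\end{proof}

\section{Conclusions and open questions}\label{sec:open}

Polyamorous Scheduling can be approximated with a ratio tending to $1$ when no single
relationship accounts for a fixed share of $G^*$, and its density threshold tends to $1$
with the shortest period.
The constant in Theorem~\ref{th:main} is large, so that theorem improves on
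Theorem~\ref{th:general} only for very small $\rho$.

For simple graphs, the worst value of $\OPT/G^*-1$ is now known to lie between $\rho$
(odd complete graphs) and $O(\sqrt\rho\,\log^2(2/\rho))$.
Colouring the frames separately costs a relative error of about $1/Q$ in load and
$Q\rho$ in gaps, so our method stops at $\sqrt\rho$.
Can the error be made nearly linear in $\rho$?

For arbitrary rates three gaps remain.
The worst value of $\OPT/G^*$ is between $2$ and $15/4$.
The best polynomial-time approximation ratio is between $4/3$ and $15/4$, unless
$\mathrm{P}=\mathrm{NP}$.
The threshold $d(2)$ is between $4/15$ and $5/6$.
Does every simple graph have a schedule of heat $2G^*$, as every star does?

\end{document}
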